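# A classification-free proof of the existence of unitary embeddings of finite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantarero and Castellana proved that the $p$-completed classifying space of a finite loop space admits a homotopy monomorphism to some $BU(N)^\wedge_p$. Their proof rests on the classification of $p$-compact groups and on separate constructions for the exotic families. We give a short uniform proof, valid for every $p$-local compact group. We glue representations over $\overline{\mathbb F}_q$ instead of $\mathbb C$. Their automorphism groups become acyclic on passing to multiples, so no obstruction group has to be computed.

## 1. Introduction

Fix a prime $p$. We use the $p$-local compact groups $(S,\mathcal F,\mathcal L)$ of Broto, Levi and Oliver [BLO1]. Following [CC], a *unitary embedding* is a map
$$f\colon |\mathcal L|^\wedge_p\longrightarrow BU(N)^\wedge_p$$
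whose homotopy fibre $F$ is $B\mathbb Z/p$-null. This means that the evaluation map $\operatorname{Map}(B\mathbb Z/p,F)\to F$ is an equivalence.

### Previous results

The main theorem of Cantarero and Castellana [CC] says that a $p$-local compact group which models a finite loop space or a $p$-compact group has a unitary embedding. The proof has three parts.

1. A transfer argument reduces the problem to connected $p$-compact groups.
2. The classification theorems of Andersen, Grodal, Møller and Viruel [AGMV, AG] reduce it to compact Lie groups and a list of exotic examples.
3. The exotic examples are treated separately: the generalized Grassmannians by Castellana [Ca], $DI(4)$ by Ziemiański [Z], and the Clark–Ewing and Aguadé–Zabrodsky spaces in Castellana's thesis and in [CC].

I know of no earlier proof that avoids the classification, even for connected $p$-compact groups. The later account in [BCHV] also relies on it.

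For general $p$-local compact groups, [CC] constructs a faithful fusion-invariant representation of $S$. It deduces a unitary embedding when certain higher limits are torsion, in particular when the centric radical orbit category has length less than $3$. The case of finite $S$ is treated in [CCM].

### What is new

**Theorem 1.** *Every $p$-local compact group has a unitary embedding.*

This contains the main theorem of [CC] and removes the hypotheses from its other embedding theorems. If $X$ is connected and $\Omega X$ is $\mathbb F_p$-finite, then $X^\wedge_p$ is the classifying space of a $p$-local compact group [BLO2, Theorem B]. So we also recover the formulation in [CC, Theorem 6.2].

**Corollary 2.** *If $X$ is connected and $\Omega X$ is $\mathbb F_p$-finite, then $X^\wedge_p$ has a unitary embedding. This applies to the classifying spaces of all finite loop spaces and all $p$-compact groups.*

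The proof of Theorem 1 occupies §§3–5. It uses none of the three parts above. Its inputs, listed in §2, are foundational facts that [CC] also uses, the plus construction, and two classical theorems about $GL_N(\overline{\mathbb F}_q)$. No result of [CC] is assumed. The proof gives no explicit bound on $N$.

The new step is §4, and several of the surrounding ideas are borrowed. Section 3 follows the strategy of [CC, §3], condensed into one formula. Killing obstructions by enlarging a representation appears in [JO] and [CC]. Replacing $\mathbb C$ by $\overline{\mathbb F}_q$ is Quillen's idea [Q]. Lemma 5 is an elementary form of the known fact that block diagonal stabilization localizes $BGL^+$; compare [We].

## 2. Standard facts

"Equivalence" means weak homotopy equivalence. Representations are finite-dimensional.

### Fusion systems

Write $P^\circ$ for the identity component of a discrete $p$-toral group $P$. Put $T=S^\circ$ and $W=\operatorname{Aut}_{\mathcal F}(T)$.

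Let $\mathcal H$ be a set of representatives for the $S$-conjugacy classes of $\mathcal F$-centric subgroups of the form $P^\bullet$, as defined in [BLO1, §3]. It contains $S$. Let $\mathcal O$ be the category with object set $\mathcal H$ and morphism sets $\operatorname{Inn}(Q)\backslash\operatorname{Hom}_{\mathcal F}(P,Q)$. We need only the following properties. The numbers refer to [BLO1].

**(F1)** The group $W$ is finite, and every $\mathcal F$-morphism between subgroups of $T$ is the restriction of an element of $W$ (Lemma 2.4).

**(F2)** The category $\mathcal O$ is finite (Lemmas 2.5 and 3.2). Every $\mathcal F$-morphism is a composite of restrictions of $\mathcal F$-automorphisms of members of $\mathcal H$ (Corollary 3.5 and Alperin's fusion theorem, Theorem 3.6).

**(F3)** There is an integer $d$ such that $\lim^i_{\mathcal O}M=0$ for all $i>d$ and all functors $M\colon\mathcal O^{op}\to\mathbb Z_{(p)}\text{-Mod}$ (Corollary 5.5).

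**(F4)** There is a functor $\widetilde B$ from $\mathcal O$ to CW complexes, lifting the homotopy functor $P\mapsto BP$, with $\operatorname{hocolim}_{\mathcal O}\widetilde B\simeq|\mathcal L|$. This space is $p$-good (Propositions 4.4–4.6). We write $\Theta\colon BS\simeq\widetilde B(S)\to|\mathcal L|^\wedge_p$ for the canonical map.

**(F5)** Let $Q$ be discrete $p$-toral. Every map $BQ\to|\mathcal L|^\wedge_p$ is homotopic to $\Theta\circ B\alpha$ for some homomorphism $\alpha\colon Q\to S$. On the component of the constant maps, evaluation $\operatorname{Map}(BQ,|\mathcal L|^\wedge_p)_0\to|\mathcal L|^\wedge_p$ is an equivalence (Theorem 6.3). This applies in particular to $BU(N)^\wedge_p$ (Theorem 9.10).

### General linear groups

Fix a prime $q\ne p$, put $k=\overline{\mathbb F}_q$, and choose an embedding $k^\times\to\mathbb C^\times$. The *character* of a representation over $k$ means its Brauer character: the sum of the eigenvalues, transported to $\mathbb C$. The group $GL_N(k)$ is discrete and locally finite.

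**(G1)** (Friedlander–Mislin [FM, Theorem 1.4].) For each $N$ there is a map $BGL_N(k)\to BU(N)$ inducing an isomorphism in mod $p$ cohomology. Let $\theta\colon BGL_N(k)\to BU(N)^\wedge_p$ be its composite with completion.

**(G2)** (Green [G, Theorem 1].) The character of a representation of a finite group over $k$ is a virtual complex character.

These have the following standard consequence (compare [Q]).

**Lemma 3.** *If $C\le GL_N(k)$ has order $p$, then $\theta|_{BC}$ is not nullhomotopic.*

*Proof.* Apply (G2) to the finite subgroups of $GL_N(k)$. The mod $p$ Chern classes of the resulting virtual characters are compatible, so they define classes in $H^*(BGL_N(k);\mathbb F_p)$. Let $x$ generate $H^2(BC;\mathbb F_p)$. The total Chern class restricts to $\prod_i(1+a_ix)$, where the weights $a_i\in\mathbb F_p$ are not all zero. This product is not $1$. By (G1), $\theta|_{BC}$ is therefore nonzero on reduced cohomology. ∎

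### The plus construction

For a connected space $X$, Quillen's map $X\to X^+$ is a homology isomorphism which divides $\pi_1X$ by its maximal perfect subgroup.

**(P)** (Berrick–Casacuberta [BC].) There is an acyclic space $A$ such that $X^+$ is the $A$-nullification of $X$.

Thus $X\to X^+$ can be taken strictly functorial on unpointed spaces [F, Chapter 1]. It is an equivalence exactly when $X$ is $A$-null, that is, when $X\to\operatorname{Map}(A,X)$ is an equivalence.

## 3. A faithful invariant representation

Let $K$ be $k$ or $\mathbb C$. Representations over $K$ of a subgroup $P\le S$ are semisimple and are determined by their characters. Indeed, $P$ is locally finite. Given representations $V$ and $V'$, the image of $KP$ in $\operatorname{End}(V\oplus V')$ is therefore spanned by a finite subgroup, and both claims reduce to finite $p$-groups.

A representation $V$ of $S$ is *$\mathcal F$-invariant* if $\varphi^*V\cong V|_P$ for all $P\le S$ and $\varphi\in\operatorname{Hom}_{\mathcal F}(P,S)$.

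**Proposition 4.** *The group $S$ has a faithful $\mathcal F$-invariant representation over $K$.*

The case $K=\mathbb C$ is [CC, Theorem 3.7]. We will use $K=k$.

*Proof.* Choose a power $e>1$ of $p$ such that $x^e\in P^\circ$ whenever $x\in P\in\mathcal H$. Choose a finite $W$-invariant set $\Sigma\subset\operatorname{Hom}(T,K^\times)$ such that each of the subgroups $1$ and $P^\circ$, for $P\in\mathcal H$, is an intersection of kernels of members of $\Sigma$. This is possible because $W$ and $\mathcal H$ are finite, and each quotient of $T$ is a finite product of copies of $\mathbb Z/p^\infty\subset K^\times$. Put
$$U=\bigotimes_{\lambda\in\Sigma}\bigl(1\oplus\lambda\oplus\dots\oplus\lambda^{e-1}\bigr),\qquad V=\operatorname{Ind}_T^S U .$$
The representation $U$ contains every $\lambda\in\Sigma$, so it is faithful, and hence so is $V$. Since $\chi_U$ is $W$-invariant, $\chi_V$ equals $|S:T|\,\chi_U$ on $T$. It vanishes outside $T$.

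Let $P\in\mathcal H$ and $t\in(P\cap T)\smallsetminus P^\circ$. Some $\lambda\in\Sigma$ is trivial on $P^\circ$ but not on $t$. Then $\lambda(t)$ is a nontrivial $e$-th root of unity, so $\chi_U(t)=0$. Thus $\chi_V|_P$ is supported on $P^\circ$.

Any $\varphi\in\operatorname{Aut}_{\mathcal F}(P)$ preserves $P^\circ$, and by (F1) it agrees there with an element of $W$. Hence $\varphi$ preserves $\chi_V|_P$. By (F2), every $\mathcal F$-morphism preserves $\chi_V$. ∎

## 4. A multiple of every invariant representation extends

**Lemma 5.** *Let $U$ be a representation of a group $P$, let $\ell$ be a prime, and let $i\geq1$. If $r$ is a positive multiple of $\ell\cdot i!$, then the block diagonal map $\operatorname{Aut}_P(U)\to\operatorname{Aut}_P(U^{\oplus r})$ is zero on $H_i(-;\mathbb F_\ell)$.*

*Proof.* Put $\Gamma=\operatorname{Aut}_P(U)$. The map is the diagonal followed by block sum:
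$$\Gamma\xrightarrow{\ \Delta\ }\Gamma^r\xrightarrow{\ \mu\ }\operatorname{Aut}_P(U^{\oplus r}).$$
Let $\tau$ be the cyclic shift of $\Gamma^r$. Then $\tau\Delta=\Delta$. Also $\mu_*\tau_*=\mu_*$, because $\mu\tau$ is conjugate to $\mu$ by a block permutation matrix.

Choose a homogeneous basis of $H_*(\Gamma;\mathbb F_\ell)$. By the Künneth theorem, $H_i(\Gamma^r;\mathbb F_\ell)$ is the direct sum of the lines spanned by the tensors $b_1\otimes\dots\otimes b_r$ of basis elements with total degree $i$. The map $\tau_*$ permutes these lines.

Suppose a line has an orbit of length $s$. Then the sequence $(b_1,\dots,b_r)$ has period $s$, so its number of terms of positive degree is a multiple of $r/s$. That number lies between $1$ and $i$. Hence $r/s$ divides $i!$, and so $\ell$ divides $s$.

A $\tau_*$-invariant class is therefore a sum of terms $b+\tau_*b+\dots+\tau_*^{s-1}b$ with $\ell\mid s$. The map $\mu_*$ sends each such term to $s\,\mu_*b=0$. Since the image of $\Delta_*$ consists of invariant classes, $\mu_*\Delta_*=0$. ∎

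**Proposition 6.** *Let $V$ be an $\mathcal F$-invariant representation of $S$ over $k$. For some positive multiple $\rho\colon S\to GL_N(k)$ of $V$, there is a map $f\colon|\mathcal L|^\wedge_p\to BU(N)^\wedge_p$ with $f\circ\Theta\simeq\theta\circ B\rho$.*

*Proof.* A *diagram* will mean a contravariant functor from $\mathcal O$ to spaces. Let $E$ be the diagram whose value $E(P)$ is the nerve of the category of arrows out of $P$. Each $E(P)$ is contractible. We recall three formal properties [BK, Chapters XI and XII].

- The space of natural maps from $E$ to a diagram $Y$ is $\operatorname{holim}Y$.
- A map $\operatorname{hocolim}\widetilde B\to Z$ is the same as a natural map $E\to\operatorname{Map}(\widetilde B(-),Z)$.
- The skeleton $E^n$ is obtained from $E^{n-1}$ by attaching one free cell $\operatorname{Mor}_{\mathcal O}(-,P_0)\times D^n$ for each chain $P_0\to\dots\to P_n$ of non-identity morphisms.

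Since $\mathcal O$ is finite, $E$ has finitely many free cells in each dimension.

*Step 1: the spaces of representations.* Put $V_1=V$ and $V_{j+1}=V_j^{\oplus(j+1)}$, so that $V_j=V^{\oplus j!}$. Let
$$X_j(P)\subset\operatorname{Map}\bigl(\widetilde B(P),BGL(V_j)\bigr)$$
be the component corresponding to $V_j|_P$. Because $V$ is $\mathcal F$-invariant, these components form a diagram $X_j$. The block diagonal embeddings give natural maps $X_j\to X_{j+1}$.

The groups $P$ and $GL(V_j)$ are discrete, so $X_j(P)\simeq B\Gamma_j$, where $\Gamma_j=\operatorname{Aut}_P(V_j)$. The induced maps $\Gamma_j\to\Gamma_{j+1}$ are block diagonal. We claim:

> $(*)$ For each $P$, the telescope of $X_1(P)^+\to X_2(P)^+\to\cdots$ is weakly contractible.

The homology of the telescope is $\operatorname{colim}_jH_*(\Gamma_j)$. In positive degrees it vanishes with coefficients in every $\mathbb F_\ell$, by Lemma 5. It also vanishes with rational coefficients, because each $\Gamma_j$ is locally finite. (This is the reason for working over $k$.) So the telescope is acyclic.

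By Schur's lemma, $\Gamma_j$ is a finite product of groups $GL_m(k)$. Each $SL_m(k)$ is perfect, so $\pi_1(X_j(P)^+)$ is abelian. The telescope is thus acyclic with abelian fundamental group. It is therefore simply connected, and $(*)$ follows from the Hurewicz theorem.

*Step 2: for every $n$ there is a natural map $E^n\to X_j^+$ for some $j$.* For $n=0$, choose a point in each $X_1(P)^+$. Given a natural map $E^n\to X_j^+$, the free $(n+1)$-cells determine finitely many maps $S^n\to X_j(P)^+$. By $(*)$, all of them become nullhomotopic in $X_{j'}(P)^+$ for some $j'\ge j$. A choice of nullhomotopies extends $E^n\to X_{j'}^+$ over $E^{n+1}$.

*Step 3: passing to the unitary group.* Fix $n\ge\max(d,2)$ and a natural map $E^n\to X_j^+$. Put $N=\dim V_j$ and $Z=BU(N)^\wedge_p$, and let $\rho$ be the representation $V_j$. Composition with $\theta$ gives a natural map $X_j\to Y$, where $Y(P)$ is the component of $\operatorname{Map}(\widetilde B(P),Z)$ corresponding to $\theta\circ B\rho|_P$. The spaces $Y(P)$ inherit two properties from $Z$.

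(a) *The map $Y(P)\to Y(P)^+$ is an equivalence.* The space $Z$ is simply connected, so $Z\simeq Z^+$ is $A$-null by (P). By the exponential law, $\operatorname{Map}(\widetilde B(P),Z)$ is $A$-null. Hence so are its components.

(b) *For $i\ge2$, the group $\pi_iY(P)$ is a $\mathbb Z_{(p)}$-module.* Let $m$ be prime to $p$. The homotopy groups of $Z$ are $\mathbb Z_{(p)}$-modules, so a pointed self-map of $S^i$ of degree $m$ induces a self-equivalence of $\operatorname{Map}(S^i,Z)$. By the exponential law, it induces a self-equivalence of $\operatorname{Map}(S^i,Y(P))$. Passing to fibres of the evaluation map shows that $m$ acts invertibly on $\pi_iY(P)$.

*Step 4: the remaining cells.* We now have a natural map $u\colon E^n\to X_j^+\to Y^+$, and we apply ordinary obstruction theory for diagrams [Wo].

Each $E^n(P)$ is simply connected. The groups $M(P)=\pi_n(Y(P)^+,u(x))$ are therefore canonically independent of $x\in E^n(P)$, and they form a functor on $\mathcal O^{op}$. By (a) and (b), it takes values in $\mathbb Z_{(p)}$-modules.

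The cellular chains of $E$ form a free resolution of the constant functor $\mathbb Z$. So the obstruction to extending $u|_{E^{n-1}}$ over $E^{n+1}$ lies in $\lim^{n+1}_{\mathcal O}M$, which is zero by (F3). The same argument applies in each higher dimension. The map on any fixed skeleton is changed only finitely often, so we obtain a natural map $E\to Y^+$.

By (a), $\operatorname{holim}Y\simeq\operatorname{holim}Y^+$, and we have just shown that the latter is nonempty. A point of $\operatorname{holim}Y$ is a map
$$|\mathcal L|\simeq\operatorname{hocolim}\widetilde B\longrightarrow Z$$
whose restriction to $BS$ is homotopic to $\theta\circ B\rho$. Since $Z$ is $p$-complete, completing this map gives $f$. ∎

## 5. Proof of Theorem 1

Propositions 4 and 6 give a faithful representation $\rho\colon S\to GL_N(k)$ and a map $f\colon|\mathcal L|^\wedge_p\to Z=BU(N)^\wedge_p$ with $f\circ\Theta\simeq\theta\circ B\rho$. Let $F$ be the homotopy fibre of $f$, and put $C=\mathbb Z/p$. We conclude as in [CC, Theorem 2.5].

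Suppose that $g\colon BC\to|\mathcal L|^\wedge_p$ is not nullhomotopic. By (F5), $g\simeq\Theta\circ B\alpha$ for a nontrivial, hence injective, homomorphism $\alpha\colon C\to S$. Then $f\circ g\simeq\theta\circ B(\rho\alpha)$ is not nullhomotopic, by Lemma 3.

So only the component of the constant maps in $\operatorname{Map}(BC,|\mathcal L|^\wedge_p)$ lies over $\operatorname{Map}(BC,Z)_0$. Evaluation therefore gives a map of homotopy fibre sequences
$$
\begin{array}{ccccc}
\operatorname{Map}(BC,F)&\longrightarrow&\operatorname{Map}(BC,|\mathcal L|^\wedge_p)_0&\longrightarrow&\operatorname{Map}(BC,Z)_0\\
\downarrow&&\downarrow&&\downarrow\\
F&\longrightarrow&|\mathcal L|^\wedge_p&\longrightarrow&Z .
\end{array}
$$
The middle and right vertical maps are equivalences by (F5). Hence so is the left one, and $f$ is a unitary embedding. ∎

## 6. Complement: the fibre is $\mathbb F_p$-finite

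Dwyer and Wilkerson [DW] call a map of $p$-compact groups a monomorphism if its fibre has finite mod $p$ cohomology. The map $f$ has this property too, for every $p$-local compact group. So we also obtain the Peter–Weyl theorem for $p$-compact groups in its usual form, without the classification. The argument is essentially that of [CC, Proposition 7.1], and it is not needed for Theorem 1.

**Proposition 7.** *For the map $f$ of §5, $H^*(F;\mathbb F_p)$ is finite.*

*Proof.* Since $Z$ is simply connected and $|\mathcal L|$ is $p$-good, $F$ is mod $p$ equivalent to the homotopy fibre of $|\mathcal L|\to Z$. Homotopy fibres over a fixed base commute with homotopy colimits [F, p. 180]. So that fibre is $\operatorname{hocolim}_{\mathcal O}F_P$, where $F_P$ is the homotopy fibre of $\widetilde B(P)\to Z$.

By (F5) for $U(N)$, the map $\widetilde B(P)\to Z$ is induced by a homomorphism $\sigma\colon P\to U(N)$. Lemma 3 shows that $\ker\sigma$ has no element of order $p$, so $\sigma$ is injective. Comparing fibrations over $BP$ shows that $F_P$ is mod $p$ equivalent to the homotopy orbit space $U(N)_{hP}$.

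The mod $p$ homology of $U(N)_{hP}$ is finite in each degree, by the Serre spectral sequence over $BP$. It is also the colimit of the homology of the manifolds $U(N)/\sigma(P')$, as $P'$ runs over the finite subgroups of $P$. So it vanishes above degree $N^2$.

Now consider the Bousfield–Kan spectral sequence
$$E_2^{i,j}=\lim\nolimits^i_{\mathcal O}H^j(F_P;\mathbb F_p)\Longrightarrow H^{i+j}(F;\mathbb F_p).$$
Each term is finite because $\mathcal O$ is finite. The terms vanish for $j>N^2$, and by (F3) they vanish for $i>d$. ∎
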